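\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\Fraisse}{Fra\"{i}ss\'e}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremi}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof that $\cW$ and $\cZ_0$ are Fra\"iss\'e limits}
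\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Jacelon and Vignati that $\cW$, $\cZ_0$, and the tensor products of $\cZ_0$ with UHF algebras of infinite type are \Fraisse\ limits. The proof treats Razak blocks and generalised Razak blocks together, by following the eigenvalues of one positive element. It uses no classification theorem.
\end{abstract}

\maketitle

\section{Introduction}

\Fraisse\ theory \cite{Fraisse} builds a universal homogeneous structure out of a class of finitely generated ones, provided that these can be jointly embedded and amalgamated. It was extended to metric structures by Ben Yaacov \cite{BY} and applied to \cstar-algebras in \cite{EFH}, where the Jiang--Su algebra $\cZ$ was shown to be a \Fraisse\ limit. Masumoto gave a direct proof of this fact \cite{MasZ} and developed the version of the theory that we use \cite{Mas}.

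The algebra $\cW$ of Razak and Jacelon \cite{Razak,Jac} and the algebra $\cZ_0$ (see \cite{GL}) are stably projectionless relatives of $\cZ$. They are inductive limits of Razak blocks and of generalised Razak blocks, respectively. Jacelon and Vignati \cite{JV} considered classes consisting of such blocks, with faithful diffuse traces and trace preserving maps (see \S\ref{SS.classes}), and obtained the following result.

\begin{theoremi}\label{T.main}
Let $\bar p$ be a supernatural number of infinite type. Then $\cK_\cW$, $\cK_1$, $\cK_{\bar p}$ and $\cK_0$ are \Fraisse\ classes. Their \Fraisse\ limits are $\cW$, $\cZ_0$, $\cZ_0\otimes M_{\bar p}$ and $\cW$, respectively.
\end{theoremi}

The difficulty lies in amalgamation, especially for generalised blocks (see the survey \cite{Vig}). The proof in \cite{JV} first shows that trace preserving maps are diagonal, and compares them over $[0,1]$ by estimating diameters and transport distances. It then treats the two points at infinity with a stable uniqueness lemma and a matching argument for multisets. Finally, to pass from pointwise unitaries to a single one, it carries the problem through Robert's reduction \cite[\S5]{Robert} of a block to $C([0,1])$, a chain of stable isomorphisms and of additions and removals of units.

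We replace all of these steps with one observation. A finite-dimensional representation of a block is determined by its $K$-theory and by the eigenvalues of a single positive element. Suppose that two representations have the same $K$-theory and close eigenvalues. Then, once we collapse small neighbourhoods of the ends of $[0,1]$, the second is obtained from the first just by moving \emph{interior} evaluation points (Lemma~\ref{L.move}). We use this twice, at the points at infinity and along the interval, to get a uniqueness theorem for arbitrary $^*$-homomorphisms (Theorem~\ref{T.unique}). Combined with one existence statement, it gives joint embedding, amalgamation and genericity at the same time.

Since our uniqueness theorem does not require traces to be preserved exactly, it also lets us close a gap. The sequence that defines $\cZ_0$ in \cite{JV} fails the genericity criterion, for a reason of parity (Remark~\ref{R.parity}). A short intertwining shows that it nevertheless has the right limit.

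Several ingredients are not new. The positive element is a cut-down of Razak's canonical element, and for Razak blocks the closest predecessor of Theorem~\ref{T.unique} is his local uniqueness theorem \cite[Theorem~4.1]{Razak}; see also the eigenvalue matching in \cite[\S4]{JacM}. Lemma~\ref{L.patch} is the patching argument that goes back to Thomsen \cite{Thomsen}. Reparametrising near the endpoints is a familiar device, used for instance in \cite{MasZ,Mas}. Lemma~\ref{L.trace} is a form of the known fact that weak$^*$ convergence to a faithful measure implies convergence in the optimal matching distance (\cite[\S4]{JV}, \cite[\S2]{JacM}). The standard maps of \S\ref{SS.standard} come from \cite{Jac,JV}. We prove what we need of all these. Beyond textbook facts, we quote only the two general results in \S\ref{SS.Fraisse}.

After the preliminaries in \S\ref{S.prelim}, we construct maps and inductive sequences in \S\ref{S.diag} and compare representations in \S\ref{S.dist}. The uniqueness theorem and Theorem~\ref{T.main} are proved in \S\ref{S.main}.

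\section{Preliminaries}\label{S.prelim}

\subsection{\Fraisse\ classes}\label{SS.Fraisse}
Let $\cK$ be a category of finitely generated \cstar-algebras with distinguished traces, whose morphisms are trace preserving embeddings. We write $\varphi\approx_{F,\e}\psi$ if $\norm{\varphi(f)-\psi(f)}<\e$ for all $f\in F$. One calls $\cK$ a \emph{\Fraisse\ class} if it has the following properties.
\begin{itemize}
\item JEP: any two objects have morphisms into a common object.
\item NAP: given morphisms $\psi_i\colon A\to C_i$ ($i=1,2$), a finite $F\subset A$ and $\e>0$, there are morphisms $\theta_i\colon C_i\to B$ with $\theta_1\psi_1\approx_{F,\e}\theta_2\psi_2$.
\item WPP: for each $n$, the objects with a generating $n$-tuple form a separable space, the distance between two tuples being the infimum of their distances in joint embeddings.
\item CCP: the trace and the algebraic operations preserve Cauchy sequences for these distances.
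\end{itemize}
A \Fraisse\ class has a \emph{\Fraisse\ limit}, an inductive limit of its objects that is universal and approximately homogeneous for admissible embeddings. It is unique up to trace preserving isomorphism \cite[Theorem~3.15]{Mas}. We will not need the definition of admissibility, because limits can be recognised as follows.

\begin{theorem}[{\cite[Proposition~3.19]{Mas}, in the form recalled in \cite[\S2.1]{JV}}]\label{T.generic}
Let $(B_i,\gamma_i)$ be an inductive sequence in a \Fraisse\ class, with composite maps $\gamma_{ij}\colon B_i\to B_j$. Its limit is the \Fraisse\ limit provided that
\begin{enumerate}
\item[(G1)] every object has a morphism into some $B_i$, and
\item[(G2)] for every morphism $\psi\colon B_i\to C$, finite $F\subset B_i$ and $\e>0$, there are $j>i$ and a morphism $\theta\colon C\to B_j$ with $\theta\psi\approx_{F,\e}\gamma_{ij}$.
\end{enumerate}
\end{theorem}

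We also use Elliott's approximate intertwining.

\begin{theorem}[{see \cite[\S2.3]{Rordam}}]\label{T.Elliott}
Let $\theta_m\colon X_m\to X_{m+1}$ and $\Gamma_m\colon X_m\to X_{m+2}$ be $^*$-homomorphisms of separable \cstar-algebras. Let $F_m\subset X_m$ be finite sets with $\theta_m(F_m)\subseteq F_{m+1}$ and $\Gamma_m(F_m)\subseteq F_{m+2}$, such that the elements carried into some $F_{m+2r}$ by the maps $\Gamma$ are dense in $X_m$. If $\theta_{m+1}\theta_m\approx_{F_m,2^{-m}}\Gamma_m$ for all $m$, then the maps $\theta_{2m-1}$ converge pointwise to an isomorphism $\lim(X_{2m-1},\Gamma_{2m-1})\to\lim(X_{2m},\Gamma_{2m})$.
\end{theorem}

\subsection{The blocks and their representations}
We write $\Tr$ and $\tr$ for the usual and the normalised trace of a matrix. Representations are finite dimensional and may be degenerate. The symbol $\sim$ denotes unitary equivalence, $r\rho$ is the sum of $r$ copies of $\rho$, and $0$ is a zero representation of the appropriate size.

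Let $d\in\{1,2\}$ and $n,k\geq1$. Put $E=\CC^d\otimes M_k\subseteq M_{dk}$ and $q_t=\diag(1,\dots,1,1-t)\in M_n$. A \emph{block of type $d$} is an algebra
\[
A=A^d_{n,k}=\{f\in C([0,1],M_n\otimes M_{dk})\mid \exists a\in E\ (f(0)=q_0\otimes a,\ f(1)=q_1\otimes a)\}.
\]
Those of type $1$ are the Razak blocks $A_{n,k}$ of \cite{JV}. Those of type $2$ are, after a permutation of the basis, the generalised Razak blocks $B_{n,k}$. Note that $A^d_{n,k}\otimes M_m=A^d_{n,km}$. Each block is generated by the finitely many functions $q_t\otimes a$, $t(1-t)b$ and $t^2(1-t)b$, where $a$ and $b$ are matrix units of $E$ and $M_{dnk}$.

Let $\pi_t(f)=f(t)$, and let $\omega(f)=a\in E$, with components $\omega_\nu(f)\in M_k$ for $1\leq\nu\leq d$. Thus $\pi_0\sim n\omega$ and $\pi_1\sim(n-1)\omega\oplus0$. If $\varphi$ takes values in matrix functions on $[0,1]$, we write $\varphi_t=\pi_t\varphi$. As $A$ is an extension of $E$ by $C_0((0,1),M_{dnk})$, every representation of $A$ has the form
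\begin{equation}\label{E.rep}
\rho\sim\bigoplus_{\nu\leq d} r_\nu\omega_\nu\oplus\bigoplus_{j\leq J}\pi_{s_j}\oplus0,\qquad s_j\in(0,1).
\end{equation}
Fix a rank one projection $e_\nu$ in the $\nu$th summand of $E$, define $h_\nu\in A$ by $h_\nu(t)=q_t\otimes e_\nu$, and put
\[
\kappa(\rho)=r_1-r_d=\Tr\rho(h_1-h_d).
\]
In particular $\kappa(\pi_t)=0$ for all $t\in[0,1]$.

By the six-term exact sequence, $\omega_*$ identifies $K_0(A)$ with the elements of $\ZZ^d$ whose coordinates sum to zero. For $d=2$, the generator $(1,-1)$ is sent by $\rho_*$ to $\kappa(\rho)$, because each $\pi_s$ is homotopic to $\pi_0$. A $^*$-homomorphism $\varphi$ between blocks of type $2$ acts on $K_0\cong\ZZ$ as multiplication by an integer, its \emph{degree}. Maps between blocks of type $1$ are given degree $0$. In both cases
\begin{equation}\label{E.deg}
\kappa(\rho\varphi)=\kappa(\rho)\deg\varphi\qquad\text{and}\qquad\deg\varphi=\kappa(\omega_1\varphi).
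\end{equation}

\subsection{The classes}\label{SS.classes}
A trace on a block is \emph{faithful and diffuse} if it is given by $f\mapsto\int\tr f\,d\mu$ for an atomless probability measure $\mu$ of full support on $[0,1]$. The objects of each class are the blocks of one type $d$, equipped with such traces. The morphisms are the trace preserving $^*$-homomorphisms (necessarily injective) whose degree lies in a set $S$:
\begin{itemize}
\item for $\cK_\cW$, $d=1$ and $S=\{0\}$;
\item for $\cK_0$, $d=2$ and $S=\ZZ$;
\item for $\cK_{\bar p}$, $d=2$ and $S$ consists of the nonzero integers all of whose prime factors occur in $\bar p$. The class $\cK_1$ is the case $\bar p=1$, where $S=\{\pm1\}$.
\end{itemize}
Let $\tau$ denote the trace given by Lebesgue measure, on any block. Composition with the distribution function of $\mu$ is an isomorphism from $(A,\tau)$ onto $A$ with the trace given by $\mu$, and it acts trivially on $K_0$. So every object is isomorphic, within its class, to one with the trace $\tau$. From now on all blocks carry this trace.

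\section{Diagonal maps}\label{S.diag}

Let $A=A^d_{n,k}$ and $B=A^d_{n',k'}$, where $n'k'=Jnk$. Let $\xi_1,\dots,\xi_J\colon[0,1]\to[0,1]$ be continuous, and let $\alpha=\bigoplus_{\nu\leq d}\alpha_\nu$, where each $\alpha_\nu$ is a $k'$-dimensional representation of $A$. Suppose that
\begin{equation}\label{E.glue}
\bigoplus_j\pi_{\xi_j(0)}\sim n'\alpha\qquad\text{and}\qquad\bigoplus_j\pi_{\xi_j(1)}\sim(n'-1)\alpha\oplus0.
\end{equation}
Join unitaries implementing these two equivalences by any path, and conjugate the map $f\mapsto\bigoplus_jf\circ\xi_j$ by that path. The result is a $^*$-homomorphism $\gamma\colon A\to B$ with $\omega_\nu\gamma=\alpha_\nu$, called a \emph{diagonal map} with \emph{associated functions} $\xi_j$. Writing $\hat f(t)=\tr f(t)$, we have
\begin{equation}\label{E.avg}
\widehat{\gamma(f)}=\frac1J\sum_j\hat f\circ\xi_j.
\end{equation}

\subsection{Maps of prescribed degree}

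\begin{proposition}\label{P.exist}
Let $\ell\in\ZZ$, with $\ell=0$ if $d=1$. Suppose that $n'\geq2n$, that $k'\geq(4n+|\ell|)k$, and that $nk$ divides $n'k'$. Then there is a trace preserving diagonal map $A^d_{n,k}\to A^d_{n',k'}$ of degree $\ell$ whose associated functions are $2$-Lipschitz.
\end{proposition}

\begin{proof}
Let $r$ be the integer in $(k'/k-2,k'/k]$ with the parity of $\ell$, so that $r\geq|\ell|$. If $d=1$, let $\alpha_1=r\omega\oplus0$. If $d=2$, let
\[
\alpha_1=\tfrac{r+\ell}2\omega_1\oplus\tfrac{r-\ell}2\omega_2\oplus0,\qquad
\alpha_2=\tfrac{r-\ell}2\omega_1\oplus\tfrac{r+\ell}2\omega_2\oplus0.
\]
In both cases $\alpha\sim r\omega\oplus0$ and $\kappa(\alpha_1)=\ell$. With $J=n'k'/(nk)$, we have
\[
nJ\geq n'r\geq(n'-1)r=nJ\Bigl(1-\frac1{n'}\Bigr)\frac{rk}{k'}\geq nJ\Bigl(1-\frac1{2n}\Bigr)^2\geq(n-1)J.
\]
Now $x\pi_0\oplus(J-x)\pi_1\sim((n-1)J+x)\omega\oplus0$ for $0\leq x\leq J$. We can therefore satisfy \eqref{E.glue} with all $\xi_j(0)$ and $\xi_j(1)$ in $\{0,1\}$. Let $\xi_j$ be whichever of $t$, $1-t$, $|2t-1|$ and $1-|2t-1|$ has the required end values. All four preserve Lebesgue measure, so the map preserves $\tau$ by \eqref{E.avg}.
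\end{proof}

\subsection{The algebras $\cW$ and $\cZ_0$}\label{SS.standard}
Let $n\geq2$ and $p\geq3$; if $d=2$, assume that $n$ is even and $p$ is odd. The \emph{standard map} $A^d_{n,k}\to A^d_{pn,(pn-1)k}$ has, for each $j=1,\dots,p$, the following $pn-1$ associated functions: $p-j$ copies of the loop $(j-1+|2t-1|)/p$, and $pn-1-p+j$ copies of $(j-1+t)/p$.

At $t=0$ these functions take the value $0$ with multiplicity $p(n-1)$, and each value $j/p$, $0<j<p$, with multiplicity $pn$. At $t=1$ they take each value $j/p$, $0<j\leq p$, with multiplicity $pn-1$. So \eqref{E.glue} holds with
\[
\alpha\sim(n-1)\omega\oplus\pi_{1/p}\oplus\dots\oplus\pi_{(p-1)/p}.
\]
If $d=2$, we split $\alpha$ into the two halves
\begin{equation}\label{E.half}
\alpha_\nu=\omega_\nu\oplus(\tfrac n2-1)\omega\oplus\bigoplus_{0<j<p,\ j\equiv\nu\bmod2}\pi_{j/p},
\end{equation}
and the map has degree $1$. The functions in the $j$th group send Lebesgue measure to the uniform distribution on $[(j-1)/p,j/p]$, so the standard map preserves $\tau$.

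\begin{defin}[{\cite[\S3]{JV}}]\label{D.algebras}
The algebras $\cW$ and $\cZ_0$ are limits of blocks $A^d_{n_i,k_i}$ under standard maps with parameters $p_i$. For $\cW$ one takes $d=1$, $n_i=(i-1)!$ and $p_i=i$; we begin at $i=3$, with any $k_3\geq1$. For $\cZ_0$ one takes $d=2$, $n_1=2$, $k_1=1$ and odd $p_i\geq3$. The limits carry the trace induced by $\tau$.
\end{defin}

In \cite{JV} the $p_i$ for $\cZ_0$ are required to grow quickly, which we will not need. The shape of the loops is left open there; Remark~\ref{R.loops} shows that it makes no difference.

\begin{defin}
A sequence $(B_i,\gamma_i)$ of blocks $B_i=A^d_{n_i,k_i}$ and trace preserving maps is \emph{uniform} if $n_i,k_i\to\infty$ and, for all $i$ and $b\in B_i$,
\[
\lim_{j\to\infty}\sup_\pi|\tr\pi(\gamma_{ij}(b))-\tau(b)|=0,
\]
where $\pi$ ranges over the representations $\pi_t$ and $\omega_\nu$ of $B_j$. It is \emph{divisible} if each positive integer divides $n_ik_i$ for all large $i$.
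\end{defin}

\begin{lemma}\label{L.seq}
\begin{enumerate}
\item The sequences defining $\cW$ and $\cZ_0$ are uniform, and the first is divisible.
\item There is a uniform divisible sequence of type $2$ whose maps have degree $1$.
\item If $(B_i,\gamma_i)$ is uniform and $\iota_i\colon M_{m_i}\to M_{m_{i+1}}$ are unital embeddings, then $(B_i\otimes M_{m_i},\gamma_i\otimes\iota_i)$ is uniform, and $\deg(\gamma_i\otimes\iota_i)=(m_{i+1}/m_i)\deg\gamma_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
To construct the sequence in (2), start with $A^2_{2,1}$. At stage $i$, apply Proposition~\ref{P.exist} with $\ell=1$, $n'=2in_i$ and $k'=(4n_i+1)k_i$, and then the standard map with $p=5$. Here, as for $\cW$, $(i-1)!$ divides $n_i$, which gives divisibility.

It suffices to check uniformity of the three sequences on Lipschitz functions $b\in B_i$, as these are dense. By \eqref{E.avg}, each connecting map multiplies the Lipschitz constant of $\hat b$ by at most $4/5$ and preserves its integral. Hence the functions $\hat c$, where $c$ runs through the successive images of $b$ (including the intermediate ones in (2)), converge uniformly to $\tau(b)$. This deals with the $\pi_t$, and with $\omega$, since $\tr\omega(c)=\hat c(0)$. If $d=2$, then $\gamma_{ij}(b)$ is the image of such a $c$ under a standard map. By \eqref{E.half}, $\tr\omega_\nu(\gamma_{ij}(b))$ is a convex combination of values of $\hat c$ and of $\tr\omega_\nu(c)$, the last with weight $1/(n_j-1)$. So it too tends to $\tau(b)$.

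In (3), uniformity is immediate on elementary tensors, and the degree is given by \eqref{E.deg}.
\end{proof}

\section{Distances}\label{S.dist}

Fix a block $A$, and let $L\subset A$ be the compact set of $1$-Lipschitz contractions. Its span is dense in $A$. For $^*$-homomorphisms on $A$ with a common codomain, put
\[
D(\varphi,\psi)=\sup_{f\in L}\norm{\varphi(f)-\psi(f)}.
\]
For a representation $\rho\colon A\to M_m$, let $\lambda(\rho)\in[0,1]^m$ list the eigenvalues of $1-\rho(h_1)$ in increasing order, with multiplicity. Lists are compared in the maximum norm. Since $h_1\in L$, Weyl's inequality gives
\begin{equation}\label{E.Weyl}
\norm{\lambda(\rho)-\lambda(\rho')}\leq D(\rho,\rho').
\end{equation}

A summand $\pi_s$, $s\in[0,1]$, contributes to the list one entry $s$, together with $n-1$ zeros and a fixed number of ones. A summand $\omega_1$ contributes one zero and otherwise ones, while $\omega_2$ and $0$ contribute only ones. So, in the notation of \eqref{E.rep}, the entries of $\lambda(\rho)$ in $(0,1)$ are exactly the $s_j$, and the number of zeros is $r_1+(n-1)J$. As $r_d=r_1-\kappa(\rho)$, we conclude that
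\begin{equation}\label{E.invariant}
\lambda(\rho)=\lambda(\rho')\text{ and }\kappa(\rho)=\kappa(\rho')\quad\Longrightarrow\quad\rho\sim\rho'.
\end{equation}

We perturb representations in two ways. The first moves the interior points. Given $\rho$, let $I=\{j\mid0<\lambda_j(\rho)<1\}$, and fix an orthonormal basis in which $\rho=\rho_0\oplus\bigoplus_{j\in I}\pi_{\lambda_j(\rho)}$. For $y\in[0,1]^m$ define, in the same basis,
\[
\rho[y]=\rho_0\oplus\bigoplus_{j\in I}\pi_{y_j}.
\]
Then $\rho[\lambda(\rho)]=\rho$ and $D(\rho[y],\rho[y'])\leq\norm{y-y'}$.

The second collapses the ends of the interval. For $0<\delta<1/2$, let $g_\delta$ be the continuous function that is $0$ on $[0,\delta]$, is $1$ on $[1-\delta,1]$, and is affine in between. We apply it to lists entrywise. As $|g_\delta(t)-t|\leq\delta$, the endomorphism $G_\delta(f)=f\circ g_\delta$ of $A$ satisfies $D(\varphi G_\delta,\varphi)\leq\delta$ for every $\varphi$.

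\begin{lemma}\label{L.move}
Let $\rho,\rho'\colon A\to M_m$ satisfy $\kappa(\rho)=\kappa(\rho')$ and $\norm{\lambda(\rho)-\lambda(\rho')}\leq\delta$. Then
\[
\rho'G_\delta\sim\rho[g_\delta(\lambda(\rho'))].
\]
\end{lemma}

\begin{proof}
The list $y=g_\delta(\lambda(\rho'))$ is increasing, and it agrees with $\lambda(\rho)$ wherever the latter is $0$ or $1$. Hence $\lambda(\rho[y])=y$. For the same reason $\lambda(\rho'[y])=y$. Moving points does not change $\kappa$, so $\rho[y]\sim\rho'[y]$ by \eqref{E.invariant}. Finally, $\rho'[y]=\rho'G_\delta$, because $\pi_sG_\delta=\pi_{g_\delta(s)}$ and $\omega G_\delta=\omega$.
\end{proof}

The lists, in turn, are controlled by traces.

\begin{lemma}\label{L.trace}
For each $\delta>0$ there is a weak$^*$ open neighbourhood $V$ of $\tau$, among the positive functionals on $A$, such that $\norm{\lambda(\rho)-\lambda(\rho')}\leq\delta$ for all $m$ and all $\rho,\rho'\colon A\to M_m$ with $\tr\circ\rho,\tr\circ\rho'\in V$.
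\end{lemma}

\begin{proof}
Fix an integer $N\geq3/\delta$. For $1\leq l\leq N$, let $c_l$ be the continuous function that is $1$ on $[0,(l-1)/N]$, is $0$ on $[l/N,1]$, and is affine in between. Then $a_l=c_l(1-h_1)$ belongs to $A$. Since $t$ is an eigenvalue of $1-h_1(t)$, we have $\tau(a_l)<\tau(a_{l+1})$. Choose $V$ so that $\sigma(a_l)<\sigma'(a_{l+1})$ for all $\sigma,\sigma'\in V$ and $l<N$.

If $\lambda_j(\rho)+\delta<\lambda_j(\rho')$, there is $l$ with $\lambda_j(\rho)\leq(l-1)/N$ and $(l+1)/N\leq\lambda_j(\rho')$. Then $\Tr\rho(a_l)\geq j>\Tr\rho'(a_{l+1})$, contrary to the choice of $V$. The same holds with $\rho$ and $\rho'$ exchanged.
\end{proof}

\section{Connecting unitaries and the main theorem}\label{S.main}

\subsection{Uniqueness}

\begin{lemma}\label{L.patch}
Let $\varphi,\psi\colon A\to C([0,1],M_m)$ be $^*$-homomorphisms with $\varphi_t\sim\psi_t$ for all $t$, and let $\e>0$. Any unitaries $u_0,u_1$ with $\Ad u_t\circ\varphi_t=\psi_t$ for $t=0,1$ are the endpoints of a unitary $u\in C([0,1],M_m)$ with $D(\Ad u\circ\varphi,\psi)\leq\e$.
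\end{lemma}

\begin{proof}
The function $R(t,u)=D(\Ad u\circ\varphi_t,\psi_t)$ is continuous on $[0,1]\times U(m)$. The set $Z_t=\{u\mid R(t,u)=0\}$ is a coset of the unitary group of the commutant of $\varphi_t(A)$, so it is connected. Let $O_t$ be the component of $\{u\mid R(t,u)<\e/2\}$ that contains it; this is open and path connected. By compactness of $U(m)$, for all $s$ in some neighbourhood of $t$ we have $Z_s\subseteq O_t$ and $R(s,\cdot)<\e$ on $O_t$.

Partition $[0,1]$ into intervals, each contained in one of these neighbourhoods. At each interior division point $s$ choose $u_s\in Z_s$. Over each interval, join the two chosen unitaries inside the corresponding $O_t$.
\end{proof}

\begin{theorem}\label{T.unique}
Let $\varphi,\psi\colon A\to B$ be $^*$-homomorphisms of equal degree between blocks of the same type, and let $0<\delta<1/8$. Suppose that
\begin{enumerate}[(i)]
\item $\norm{\lambda(\omega_\nu\varphi)-\lambda(\omega_\nu\psi)}\leq\delta$ for each $\nu$, and
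\item $\lambda(\varphi_t)$ and $\lambda(\psi_t)$ are within $\delta$ of $\lambda(\varphi_0)$ for all $t\in[0,1]$.
\end{enumerate}
Then there is a unitary $w\in1+B$ with $D(\Ad w\circ\varphi,\psi)\leq30\delta$.
\end{theorem}

\begin{proof}
In this proof $E$ and $q_t$ refer to $B$.

\emph{Step 1: the points at infinity.} Put $\psi'=\psi G_\delta$, $\alpha_\nu=\omega_\nu\varphi$ and $y_\nu=g_\delta(\lambda(\omega_\nu\psi))$. By (i), \eqref{E.deg} and Lemma~\ref{L.move}, we have $\alpha_\nu[y_\nu]\sim\omega_\nu\psi'$. The path
\[
\alpha^s=\bigoplus_\nu\alpha_\nu[(1-s)\lambda(\alpha_\nu)+sy_\nu]\colon A\to E,\qquad s\in[0,1],
\]
starts at $\omega\varphi$ and stays within $2\delta$ of it, and $\Ad v\circ\alpha^1=\omega\psi'$ for some unitary $v\in E$.

Extend the path $(\varphi_t)$ to $[-1,2]$ by $\varphi_{-s}=q_0\otimes\alpha^s$ and $\varphi_{1+s}=q_1\otimes\alpha^s$. Reparametrise it over $[0,1]$, traversing the two new pieces on $[0,a]$ and $[1-a,1]$ and the old one affinely on $[a,1-a]$. This defines a $^*$-homomorphism $\varphi'\colon A\to B$ with $\omega\varphi'=\alpha^1$. For small enough $a>0$ we have
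\[
D(\varphi',\varphi)\leq3\delta\qquad\text{and}\qquad D(\psi',\psi)\leq\delta.
\]
For $t=0,1$, the unitary $w_t=1+q_t\otimes(v-1)$ conjugates $\varphi'_t$ to $\psi'_t$. Every path of unitaries from $w_0$ to $w_1$ belongs to $1+B$.

\emph{Step 2: the interval.} Put $\rho=\varphi_0$, $g=g_{4\delta}$ and $G=G_{4\delta}$. By (ii) and \eqref{E.Weyl}, the lists $\lambda(\varphi'_t)$ and $\lambda(\psi'_t)$ are continuous in $t$ and within $4\delta$ of $\lambda(\rho)$. Hence
\[
\Phi_t=\rho[g(\lambda(\varphi'_t))]\qquad\text{and}\qquad\Psi_t=\rho[g(\lambda(\psi'_t))]
\]
are continuous paths of representations within $8\delta$ of $\rho$. They agree at $t=0,1$, where $\varphi'_t\sim\psi'_t$. By \eqref{E.deg}, $\kappa$ vanishes on $\rho$, $\varphi'_t$ and $\psi'_t$, so Lemma~\ref{L.move} gives $\varphi'_tG\sim\Phi_t$ and $\psi'_tG\sim\Psi_t$ for all $t$.

For $t=0,1$ choose a unitary $u_t$ conjugating $\varphi'_tG$ to $\Phi_t$. Then $z_t=u_tw_t^*$ conjugates $\psi'_tG$ to $\Phi_t=\Psi_t$. By Lemma~\ref{L.patch}, these extend to unitary paths $u$ and $z$ with
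\[
D(\Ad u\circ\varphi'G,\Phi)\leq\delta\qquad\text{and}\qquad D(\Ad z\circ\psi'G,\Psi)\leq\delta.
\]
Regarding $\rho$ as a constant path, we obtain
\[
D(\Ad u\circ\varphi,\rho)\leq(3+4+1+8)\delta,\qquad D(\Ad z\circ\psi,\rho)\leq(1+4+1+8)\delta.
\]
The unitary $w=z^*u$ has endpoints $w_0$ and $w_1$, so it is as required.
\end{proof}

For a $^*$-homomorphism $\varphi$ between blocks, let $\Delta(\varphi)=\norm{\tau\circ\varphi-\tau}$. Note that $\Delta(\psi\varphi)\leq\Delta(\psi)+\Delta(\varphi)$, and that conjugation by a unitary in $1+B$ changes neither $\Delta$ nor the degree.

\begin{corollary}\label{C.unique}
For every block $A$, finite $F\subset A$ and $\e>0$ there is $\eta>0$ with the following property. Let $(B_i,\gamma_i)$ be a uniform sequence of the same type as $A$, and let $\varphi,\psi\colon A\to B_i$ have equal degree and satisfy $\Delta(\varphi),\Delta(\psi)<\eta$. Then for all large $j$ there is a unitary $w\in1+B_j$ with $\Ad w\circ\gamma_{ij}\varphi\approx_{F,\e}\gamma_{ij}\psi$.
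\end{corollary}

\begin{proof}
As $L$ has dense span, there is $\delta\in(0,1/8)$ such that any two $^*$-homomorphisms on $A$ at distance $D\leq30\delta$ are related by $\approx_{F,\e}$. Take $V$ from Lemma~\ref{L.trace}, and choose $\eta$ so that $V$ contains every positive functional within $\eta$ of $\tau$ in norm. Then $\tau\circ\varphi,\tau\circ\psi\in V$. By uniformity, for large $j$ the functionals $\tr\circ\pi\gamma_{ij}\varphi$ and $\tr\circ\pi\gamma_{ij}\psi$ lie in $V$ for all $\pi=\pi_t$ and $\pi=\omega_\nu$. So Theorem~\ref{T.unique} applies to $\gamma_{ij}\varphi$ and $\gamma_{ij}\psi$.
\end{proof}

\subsection{The \Fraisse\ limits}

\begin{proposition}\label{P.Fraisse}
Let $\cK$ be one of the classes of \S\ref{SS.classes}, with set of degrees $S$. Let $(B_i,\gamma_i)$ be a uniform divisible sequence in $\cK$ such that, for each $i$ and $\ell\in S$, we have $\deg\gamma_{ij}\in\ell S$ for all large $j$. Then $\cK$ is a \Fraisse\ class, and its \Fraisse\ limit is $\lim(B_i,\gamma_i)$.
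\end{proposition}

\begin{proof}
By Proposition~\ref{P.exist} with $\ell=d-1$, every object has a morphism into $B_j$ for all large $j$. This gives (G1) and JEP.

Now let $\varphi\colon A\to B_i$ and $\psi\colon A\to C$ be morphisms, let $F\subset A$ be finite, and let $\e>0$. We claim that
\begin{equation}\label{E.absorb}
\theta\psi\approx_{F,\e}\gamma_{il}\varphi\quad\text{for some $l>i$ and some morphism }\theta\colon C\to B_l.
\end{equation}
For large $j$ write $\deg\gamma_{ij}=s_j\deg\psi$ with $s_j\in S$, taking $s_j=0$ if $\deg\psi=0$. By uniformity,
\[
|s_j|/k_j\leq|\deg\gamma_{ij}|/k_j=|\tr\omega_1(\gamma_{ij}(h_1-h_d))|\longrightarrow|\tau(h_1-h_d)|=0.
\]
So for large $j$, Proposition~\ref{P.exist} gives a morphism $\theta'\colon C\to B_j$ of degree $s_j\deg\varphi\in S$. The maps $\theta'\psi$ and $\gamma_{ij}\varphi$ preserve the trace and have equal degree. Corollary~\ref{C.unique} then gives \eqref{E.absorb}, with $\theta=\Ad w\circ\gamma_{jl}\theta'$.

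Taking $\varphi$ to be the identity in \eqref{E.absorb} gives (G2). For NAP, let $\psi_1\colon A\to C_1$ and $\psi_2\colon A\to C_2$ be morphisms. Choose a morphism $\theta_1\colon C_1\to B_i$, and apply \eqref{E.absorb} to $\varphi=\theta_1\psi_1$ and $\psi=\psi_2$.

WPP holds because the objects are separable and fall into countably many isomorphism classes in $\cK$. CCP holds because the trace and the algebraic operations are Lipschitz on bounded sets, with constants independent of the object. Theorem~\ref{T.generic} completes the proof.
\end{proof}

The sequence defining $\cZ_0$ is not divisible, so we compare it with one that is.

\begin{proposition}\label{P.iso}
Any two uniform sequences of type $2$ whose maps have degree $1$ have isomorphic limits, by a trace preserving isomorphism.
\end{proposition}

\begin{proof}
Any block $A^2_{n,k}$ has a map of degree $1$ with $\Delta\leq nk/k_j$ into every sufficiently late term $A^2_{n_j,k_j}$ of either sequence. Indeed, let $k'$ be the largest multiple of $nk$ not exceeding $k_j$. Map into $A^2_{n_j,k'}$ by Proposition~\ref{P.exist}, and then include $M_{k'}$ as a corner of $M_{k_j}$.

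We construct the data of Theorem~\ref{T.Elliott}, with the $X_m$ taken alternately from the two sequences and with connecting maps as the $\Gamma_m$. Let $X_1$ be any term of the first sequence. Once $X_m$ and the maps into it are fixed, choose $F_m$ to contain the images of the earlier finite sets, and the images of the first $m$ terms of a fixed dense sequence in each of $X_m,X_{m-2},\dots$. Let $\eta_m$ be given by Corollary~\ref{C.unique} for $(X_m,F_m,2^{-m})$; we may take the $\eta_m$ to decrease to $0$. Choose a map $\theta_m$ of degree $1$ from $X_m$ into a late term of the other sequence, with $\Delta(\theta_m)<\eta_m/2$.

If $m>1$, then $\Delta(\theta_m\theta_{m-1})<\eta_{m-1}$. So after composing $\theta_m$ with a connecting map and an inner automorphism, we have $\theta_m\theta_{m-1}\approx_{F_{m-1},2^{1-m}}\Gamma_{m-1}$, where $X_{m+1}$ is the new codomain of $\theta_m$. This completes the recursion. The resulting isomorphism preserves the trace because $\Delta(\theta_m)\to0$.
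\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
For $\cK_\cW$, apply Proposition~\ref{P.Fraisse} to the sequence defining $\cW$, which is uniform and divisible by Lemma~\ref{L.seq}(1).

Let $(B_i)$ be the sequence of Lemma~\ref{L.seq}(2). Its limit is $\cZ_0$ by Proposition~\ref{P.iso}. Write $M_{\bar p}=\lim M_{m_i}$. By Lemma~\ref{L.seq}(3), $(B_i\otimes M_{m_i})$ is a uniform divisible sequence in $\cK_{\bar p}$ with limit $\cZ_0\otimes M_{\bar p}$, and its composite maps have degrees $m_j/m_i$. As $\bar p$ is of infinite type, each $\ell\in S$ divides $m_j/m_i$ for large $j$, with quotient in $S$. So Proposition~\ref{P.Fraisse} applies. The case $m_i=1$ gives $\cK_1$ and $\cZ_0$.

For $\cK_0$, let $(A_i)$ be the sequence defining $\cW$, and let $A_i'=A_i\otimes M_{2^i}$. By Lemma~\ref{L.seq}(3), Proposition~\ref{P.Fraisse} and the uniqueness of \Fraisse\ limits, $\lim A_i'\cong\cW$. If $A_i'=A^1_{n,k}$, put $C_i=A^2_{n,k}$. The connecting map factors as
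\[
A_i'\longrightarrow C_i\subseteq A^1_{n,2k}\cong A_i'\otimes M_2\longrightarrow A'_{i+1},
\]
where the first arrow is $f\mapsto f\oplus f$. So the $C_i$ form a divisible sequence in $\cK_0$ with limit $\cW$. Its maps have degree $0$, as they factor through blocks of type $1$. It is uniform because the representations $\pi_t$ and $\omega_\nu$ of $C_j$ restrict to $2\pi_t$ and $\omega$ on $A_j'$. Proposition~\ref{P.Fraisse} applies once more.
\end{proof}

We end with two remarks on Definition~\ref{D.algebras}.

\begin{remark}\label{R.parity}
The sequence defining $\cZ_0$ does not satisfy (G1). In that sequence $n_i/2$ and $k_i$ are odd, so the matrix size $2n_ik_i$ is not divisible by $8$. But $\tau$ has norm one on the ideal $C_0((0,1),M_8)$ of $A^2_{2,2}$. If $\varphi$ is a trace preserving map from $A^2_{2,2}$ into a block, it follows that almost every $\varphi_t$ is a sum of interior point evaluations, and so has dimension divisible by $8$.
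\end{remark}

\begin{remark}\label{R.loops}
Suppose that the loops in the standard maps are replaced by other finite-to-one loops with the same base points, as \cite{JV} allows. Let $P_i$ and $P_i'$ be the averaging operators \eqref{E.avg} on $C([0,1])$ for the original and the modified maps, and let $P_{ij}$ and $P'_{ij}$ be their composites. The loops form a fraction $(p_i-1)/(2(p_in_i-1))\leq1/(2n_i)$ of the associated functions, so
\[
\norm{P'_{lj}-P_{lj}}\leq\e_l:=\sum_{m\geq l}1/n_m,\qquad\e_l\to0.
\]
Since $P_{lj}f\to\int f$ uniformly for each $f\in C([0,1])$, we get
\[
\limsup_j\Bigl\lVert P'_{ij}f-\int P'_{il}f\Bigr\rVert\leq\e_l\norm f\qquad(l\geq i).
\]
Hence $P'_{ij}f$ converges uniformly to a constant $\mu_i(f)$, and the probability measure $\mu_i$ is the norm limit of the atomless measures $f\mapsto\int P'_{il}f$. So $\mu_i$ is atomless. It has full support, because every open interval contains the range of a composite of affine associated functions. The modified maps thus preserve the faithful diffuse traces given by the $\mu_i$. After reparametrising these to $\tau$, the sequence is uniform, the $\omega_\nu$ being handled by \eqref{E.half} as in Lemma~\ref{L.seq}. The proof of Theorem~\ref{T.main} then applies without change.
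\end{remark}

\begin{thebibliography}{99}

\bibitem{BY} I.~Ben Yaacov, \emph{Fra\"iss\'e limits of metric structures}, J. Symb. Log. \textbf{80} (2015), 100--115.

\bibitem{EFH} C.~J. Eagle, I.~Farah, B.~Hart, B.~Kadets, V.~Kalashnyk and M.~Lupini, \emph{Fra\"iss\'e limits of \cstar-algebras}, J. Symb. Log. \textbf{81} (2016), 755--773.

\bibitem{Fraisse} R.~Fra\"iss\'e, \emph{Sur l'extension aux relations de quelques propri\'et\'es des ordres}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{71} (1954), 363--388.

\bibitem{GL} G.~Gong and H.~Lin, \emph{On classification of non-unital amenable simple \cstar-algebras, II}, J. Geom. Phys. \textbf{158} (2020).

\bibitem{Jac} B.~Jacelon, \emph{A simple, monotracial, stably projectionless \cstar-algebra}, J. Lond. Math. Soc. (2) \textbf{87} (2013), 365--383.

\bibitem{JacM} B.~Jacelon, \emph{Metrics on trace spaces}, arXiv:2112.03182.

\bibitem{JV} B.~Jacelon and A.~Vignati, \emph{Stably projectionless Fra\"iss\'e limits}, Studia Math. \textbf{267} (2022), 161--199. Our references and comments concern the preprint arXiv:2108.11835.

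\bibitem{MasZ} S.~Masumoto, \emph{Jiang--Su algebra as a Fra\"iss\'e limit}, arXiv:1602.00124.

\bibitem{Mas} S.~Masumoto, \emph{On a generalized Fra\"iss\'e limit construction and its application to the Jiang--Su algebra}, J. Symb. Log. \textbf{85} (2020), doi:10.1017/jsl.2020.43.

\bibitem{Razak} S.~Razak, \emph{On the classification of simple stably projectionless \cstar-algebras}, Canad. J. Math. \textbf{54} (2002), 138--224.

\bibitem{Robert} L.~Robert, \emph{Classification of inductive limits of 1-dimensional NCCW complexes}, Adv. Math. \textbf{231} (2012), 2802--2836.

\bibitem{Rordam} M.~R{\o}rdam, \emph{Classification of nuclear, simple \cstar-algebras}, in Encyclopaedia Math. Sci. \textbf{126}, Springer, 2002.

\bibitem{Thomsen} K.~Thomsen, \emph{Homomorphisms between finite direct sums of circle algebras}, Linear and Multilinear Algebra \textbf{32} (1992), 33--50.

\bibitem{Vig} A.~Vignati, \emph{Fra\"iss\'e theory in operator algebras}, arXiv:2209.03442.

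\end{thebibliography}

\end{document}
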